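\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ext}{\mathcal{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hdv}{\widehat{\operatorname{div}}}

\title{Optimal Recovery of Posteriors in Bayesian Inverse Problems on Unknown Manifolds}
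\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how well the posterior of a Bayesian inverse problem on an unknown $m$-dimensional manifold can be reproduced from $n$ random points of the manifold. The prior has covariance $(I-\Delta)^{-s}$, the forward map is the heat semigroup or the identity, and the output is observed pointwise at any number $p\le n$ of the points. We find the minimax rate in total variation over $C^\beta$ manifolds, up to constants. It is $n^{1/2-\beta/m}$ for $s<m/2+1$ and $n^{-(\beta+1-s)/m}$ for $s>m/2+1$, with an extra factor $\sqrt{\log n}$ at the transition. The posterior can therefore be recovered if and only if $\beta>\max\{m/2,s-1\}$. Posteriors built from the usual graph Laplacians are asymptotically singular to the true one. For integer $s\le\beta$, however, the optimal prior can be taken to be Markov on a geometric graph of polylogarithmic degree.
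\end{abstract}

\maketitle

\section{Introduction}
\subsection{Aim and Relevance}
In a Bayesian inverse problem for a differential equation, both the prior and the forward map are built from the geometry of the domain. Garc\'ia Trillos and Sanz-Alonso \cite{GS} asked what can be done when the domain is an unknown manifold $\M$, seen only through a random point cloud $\M_n$. They sought a surrogate that uses only the cloud and the data, and that quantifies uncertainty as an oracle who knows $\M$ would. For the heat equation with a fixed number of locally averaged observations, they proved that posteriors built from a graph Laplacian converge weakly to the oracle posterior.

Later work has treated pointwise data \cite{GKSS,DSST,WT}, error bounds for graph Gaussian fields and their kernels \cite{SY1,DWW,FBKB}, and posterior contraction \cite{SY2,RR}; see the survey \cite{GSY}. These results concern weak or mean-square approximation, or the estimation of a true function. They do not say that a credible set of the surrogate, which may involve all $n$ coordinates, has the right probability under the oracle posterior. That requires total variation. Bounds of this strength are known when the forward map is approximated and the prior is kept \cite{CDS,HSY}. On an unknown domain the prior must be approximated too, and we know of no previous total variation bound, upper or lower, in that case.

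This paper settles how close \emph{any} surrogate can come to the oracle in total variation. Theorem \ref{thm:main} gives the minimax rate, with no logarithmic gap, for every prior exponent $s>m/2$ and uniformly in the number $p\le n$ of observations. It yields a sharp threshold. If $\M$ is $C^\beta$ with $\beta>\max\{m/2,s-1\}$, then ignorance of the domain is asymptotically free for all posterior probabilities at once. Otherwise no method is uniformly consistent. The rate is attained by solving the inverse problem on any manifold of the model class that passes through the cloud (Theorem \ref{thm:upper}). Theorem \ref{thm:graph} shows that graph Laplacian posteriors do not converge in this sense, although a sparse graph model with other coefficients does.

There is an obstacle to the obvious proof. Manifold estimation \cite{AL,AC,ABL} recovers $\M$ and its metric with error about $n^{-\beta/m}$, but Gaussian priors of different metrics are in general mutually singular, however close the metrics are. Moreover, the covariance matrix on a random cloud is very ill conditioned. We overcome this with a coupling: a draw from the oracle prior is corrected by a small random element of its Cameron--Martin space, so that it agrees \emph{exactly} on the cloud with a draw from the surrogate prior. For the lower bound we hide bumps in the holes of the cloud, as is usual in manifold estimation \cite{AL}. The new task is to show that the Gaussian field on the surrounding points detects each bump, and that the effects of order $n$ bumps add up.

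\subsection{Outline}
Section \ref{sec:setting} defines the oracle and its surrogates. Section \ref{sec:prelim} collects facts on Gaussian measures and resolvents, and sets up the coupling. The main results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}.

\subsection{Notation}
The cloud $\M_n=\{\x_1,\dots,\x_n\}$ consists of independent uniform samples from a closed $m$-dimensional manifold $\M\subset\R^d$, and
\[h:=n^{-1/m}.\]
For integer $\beta$, $C^\beta$ means $C^{\beta-1,1}$. We write $\tv$ for total variation distance and $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm. Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on the fixed parameters of the model. They never depend on $n$, $p$ or $\M$.

\section{Continuum and Point Cloud Bayesian Inverse Problems}\label{sec:setting}
\subsection{Continuum Bayesian Inverse Problem}
Fix $d>m$, $\beta\ge2$ and $A>0$. Let $\MM$ be the class of closed connected $m$-dimensional submanifolds $\M\subset\overline B(0,A)\subset\R^d$ with the following property. For each $x\in\M$, the set $\M$ coincides in $B(x,1/A)$ with the graph over $x+T_x\M$ of a map with $C^\beta$ norm at most $A$. By the Arzel\`a--Ascoli theorem, $\MM$ is compact in the $C^1$ topology. On each $\M\in\MM$ we consider the following model.
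\begin{enumerate}
\item The {\bf prior} is the Mat\'ern field $u\sim N(0,(I-\Delta)^{-s})$ on $L^2(\M,\vol)$, with
\[\nu:=s-m/2>0.\]
Its draws are continuous. Its Cameron--Martin space $\cH$ has norm $\|(I-\Delta)^{s/2}f\|_{L^2}$. (The continuum prior in \cite{GS} has exponent $s/2$ in place of our $s$.)
\item The {\bf forward map} is $e^{T\Delta}$, for a fixed $T\ge0$. The case $T=1$ is the inverse heat problem of \cite{GS}, and $T=0$ is semi-supervised learning.
\item The {\bf data} $y=(y_1,\dots,y_p)$, $0\le p\le n$, are conditionally independent with $y_j\sim\mathsf Q(\cdot\,|\,e^{T\Delta}u(\x_j))$. We assume that, for some $\sigma>0$,
\begin{equation}\label{eq:noise}
\bigl\|\sqrt{\mathsf Q(\cdot|t)}-\sqrt{\mathsf Q(\cdot|t')}\bigr\|_{L^2}\le|t-t'|/\sigma,\qquad t,t'\in\R.
\end{equation}
This covers Gaussian noise, and probit and logistic classification.
\end{enumerate}
Squared Hellinger distance is subadditive over products. Hence the laws of the data under two outputs $v,v'$ are at total variation distance at most
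\begin{equation}\label{eq:data}
\sigma^{-1}\sqrt p\,\max_{j\le p}|v(\x_j)-v'(\x_j)|.
\end{equation}
Given the cloud, $\bpi_\M$ denotes the law of $(u(\x_1),\dots,u(\x_n))$. The \emph{oracle posterior} $\bmu_\M$ is the conditional law of this vector given $y$.

\subsection{Point Cloud Bayesian Inverse Problem}
A \emph{surrogate posterior} $\bmu_n$ is any probability measure on $\R^n$ that depends measurably on $(\M_n,y)$ alone. Its risk is
\[\mathcal R(\bmu_n):=\sup_{\M\in\MM}\E\,\tv(\bmu_n,\bmu_\M),\]
where the expectation is over the cloud and over data generated by the model on $\M$.

The \emph{interpolating surrogate} is defined as follows. Choose any $\hM\in\MM$ that contains $\M_n$, and report $\bmu_{\hM}$, the posterior computed as if $\hM$ were the domain. Such a manifold exists because $\M$ is one, and it can be selected measurably because $\MM$ is compact.

\section{Gaussian Perturbations and Resolvents}\label{sec:prelim}
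\subsection{Total Variation Between Gaussian Measures}
For positive definite matrices $K,K'$, \cite[Theorem 1.1]{DMR} states that
\begin{equation}\label{eq:DMR}
\frac1{100}\le\frac{\tv\bigl(N(0,K),N(0,K')\bigr)}{\min\{1,\|K^{-1/2}(K'-K)K^{-1/2}\|_\HS\}}\le\frac32.
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $u$ be a centered Gaussian field with Cameron--Martin space $\cH$. Let $f$ be a centered $\cH$-valued variable, jointly Gaussian with $u$, and put $\varphi^2=\E\|f\|_\cH^2$. In any orthonormal basis of $\cH$, the matrix $\E[(u+f)_i(u+f)_j]-\delta_{ij}$ has Hilbert--Schmidt norm at most $2\varphi+\varphi^2$. This also holds for complex-valued $f$. For real $f$, the laws of $u$ and $u+f$ are within $5\varphi$ in total variation.
\end{lemma}
\begin{proof}
The coordinates $u_i$ are orthonormal random variables. Bessel's inequality gives $\sum_{i,j}|\E u_if_j|^2\le\varphi^2$, and Cauchy--Schwarz gives $\sum_{i,j}|\E f_if_j|^2\le\varphi^4$. For the last claim, apply \eqref{eq:DMR} to finitely many coordinates and let their number grow.
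\end{proof}

\subsection{Regular Metrics}
Let $k$ be the least positive integer larger than $s-m$. Fix $\alpha$, and then $q>m$, so that
\begin{equation}\label{eq:exponents}
\max\{0,s-m\}+2m/q<\alpha<\min\{\nu,k\}.
\end{equation}
Let $N$ be a fixed smooth closed manifold with a reference metric and connection $\nabla$. For $0<\ell\le1$ put
\[\|f\|_{j,r,\ell}:=\sum_{i\le j}\ell^i\|\nabla^if\|_{L^r}.\]
Given another metric $g$ on $N$, write $R_\ell=(I-\ell^2\Delta_g)^{-1}$.

\begin{definition}
A metric $g$ is \emph{regular} if $g$ and $g^{-1}$ are bounded in $W^{k-1,\infty}$ and, for an integer $J_0\ge k$ and all $0<\ell\le1$, $1\le j\le k$ and $2\le r\le q$,
\begin{align}
\|R_\ell(f+\ell\dv_gY)\|_{j,r,\ell}&\lesssim\|f\|_{j-1,r,\ell}+\|Y\|_{j-1,r,\ell},\label{eq:R1}\\
\|R_\ell^{J_0}f\|_{k,\infty,\ell}&\lesssim\ell^{-m/2}\|f\|_{L^2}.\label{eq:R2}
\end{align}
\end{definition}

\begin{lemma}\label{lem:regular}
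The following are regular, with uniform constants and $J_0=J_0(m,k,q)$.
\begin{enumerate}
\item Riemannian metrics $g$ with $g$ and $g^{-1}$ bounded in $W^{k,\infty}$.
\item Their pullbacks by homeomorphisms $\Psi$ with $\Psi$ and $\Psi^{-1}$ bounded in $W^{k,\infty}$.
\item Complex symmetric tensors sufficiently close in $W^{k,\infty}$ to a metric in (1). Here the volume density and $\Delta_g$ are given by the usual coordinate formulas, and $R_\ell$ depends holomorphically on $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (1), $R_\ell$ is a contraction on each $L^r$. Apply the interior estimates \cite[Theorems 9.11 and 9.19]{GT} on balls of radius comparable to $\ell$, and sum over a cover of bounded overlap. This gives
\begin{equation}\label{eq:R3}
\|R_\ell f\|_{j+1,r,\ell}\lesssim\|f\|_{j-1,r,\ell},\qquad1\le j\le k,\quad1<r<\infty,
\end{equation}
which implies \eqref{eq:R1} when $j\ge2$ or $Y=0$. By duality, $R_\ell\,\ell\dv_g$ is bounded on $L^r$. The interior $W^{1,r}$ estimate for divergence form equations \cite[Section 7.1]{GM} then gives the case $j=1$. To obtain \eqref{eq:R2}, iterate \eqref{eq:R3} with the Sobolev embedding at scale $\ell$, first raising the exponent from $2$ to $q$ and then the order to $k+1$.

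Both estimates are invariant under the changes of variables in (2). In case (3), the perturbation of $\ell^2\Delta_g$ is small from $W^{j+1,r}$ to $W^{j-1,r}$ in the scaled norms, for $0\le j\le k$. A Neumann series therefore preserves \eqref{eq:R1} and \eqref{eq:R3}.
\end{proof}

\subsection{A Coupling of Priors}\label{ssec:coupling}
Let $g$ be as in Lemma \ref{lem:regular}(1) and let $\hat g$ be regular. Hats denote objects built from $\hat g$, and $\theta:=d\vol/d\widehat\vol$. Fix an integer $J\ge\max\{3J_0,s+1\}$. The beta integral gives
\[(I-\Delta)^{-s}=\int_0^1R_\ell^{2J}\,\mathfrak m(d\ell),\qquad\mathfrak m(d\ell)=C_{s,J}(1-\ell^2)^{2J-s-1}\ell^{2s-1}d\ell.\]
Let $W$ be white noise on $(0,1)\times N$ with intensity $\mathfrak m\otimes\vol$, and define
\begin{equation}\label{eq:fields}
u=\int R_\ell^J\,W(d\ell),\qquad\hat u=\int\hat R_\ell^J\theta^{1/2}\,W(d\ell),\qquad D_\ell:=\hat R_\ell^J\theta^{1/2}-R_\ell^J.
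\end{equation}
For real $\hat g$, multiplication by $\theta^{1/2}$ is unitary from $L^2(\vol)$ to $L^2(\widehat\vol)$. So $u$ and $\hat u$ are the Mat\'ern fields of $g$ and $\hat g$. If $\xi$ is white noise on $(N,g)$ and the operators $B_\ell$ take values in a Hilbert space, then
\begin{equation}\label{eq:iso}
\E\Bigl\|\int B_\ell\,W(d\ell)\Bigr\|^2=\int\E\|B_\ell\xi\|^2\,\mathfrak m(d\ell).
\end{equation}

\section{Main Results}\label{sec:main}
\begin{assumption}\label{ass}
We have $m\ge2$, $s>m/2$ and $\beta\ge2$, with $\beta$ an integer if $m=2$. The constant $A$ exceeds a threshold that depends only on $m,d,\beta$.
\end{assumption}

Define
\[\rho_n:=\begin{cases}n^{1/2-\beta/m},&s<m/2+1,\\ n^{1/2-\beta/m}\sqrt{\log n},&s=m/2+1,\\ n^{-(\beta+1-s)/m},&s>m/2+1.\end{cases}\]

\begin{theorem}[Optimal recovery of posteriors]\label{thm:main}
Let Assumption \ref{ass} hold, and fix $T\ge0$ and a noise model satisfying \eqref{eq:noise}. There are $c,C,n_0>0$ such that, for all $n\ge n_0$ and all $0\le p\le n$,
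\[c\min\{1,\rho_n\}\le\inf_{\bmu_n}\mathcal R(\bmu_n)\le C\min\{1,\rho_n\}.\]
In particular, there are surrogate posteriors with vanishing risk if and only if
\[\beta>\max\{m/2,\,s-1\}.\]
\end{theorem}

The upper bound is a consequence of the next result, which also allows the noise level to vary.

\begin{theorem}[Interpolating surrogates]\label{thm:upper}
Under Assumption \ref{ass}, every interpolating surrogate satisfies
\[\mathcal R(\bmu_{\hM})\le C\bigl(\rho_n+n^{-\beta/m}\sqrt p/\sigma\bigr),\]
with $C$ independent of $\sigma$. If $T=0$, then $\mathcal R(\bmu_{\hM})\le C\rho_n$ for every observation model in which $y$ depends on $u$ only through $u|_{\M_n}$. This includes noiseless labels.
\end{theorem}

\begin{remark}
The two regimes have different causes. The metric is uncertain by $h^\beta$. For rough fields this changes each of $n$ local variances by a relative amount $h^\beta$, for a total effect $\sqrt n\,h^\beta$. A differentiable field is instead nearly affine in harmonic coordinates, up to fluctuations of size $h^\nu$. Those coordinates are uncertain by $h^{\beta+1}$, for a total effect $\sqrt n\,h^{\beta+1-\nu}$.
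\end{remark}

Our last result concerns graph-based surrogates.

\begin{theorem}[Graph models]\label{thm:graph}
Let Assumption \ref{ass} hold.
\begin{enumerate}
\item Let the noise be Gaussian with fixed variance $\sigma^2$, and let $\Delta_n$ be positive semidefinite $n\times n$ matrices with $\|\Delta_n\|=o(n^{2/m})$. Let $\bmu_n$ be the posterior for the prior on $\R^n$ whose covariance is a fixed multiple of $n(I+\Delta_n)^{-s}$, with forward map $e^{-T\Delta_n}$. Then $\tv(\bmu_n,\bmu_\M)\to1$, uniformly in $p\le n$ and $y$.
\item Let $s\le\beta$ be an integer and let $b>0$. Set to zero the entries of the precision matrix of $\bpi_{\hM}$ with $|\x_i-\x_j|>C_b(\log n)^{1+1/m}n^{-1/m}$. For $C_b$ and $n$ large, with probability at least $1-n^{-b}$, this gives a Gaussian measure within $n^{-b}$ of $\bpi_{\hM}$ in total variation.
\end{enumerate}
\end{theorem}

The prior in (1) is the graph Mat\'ern prior on $L^2$ of the empirical measure. The Laplacian of the $\varepsilon_n$-graph, scaled to approximate $-\Delta$, has norm $O(\varepsilon_n^{-2})$ when $n\varepsilon_n^m\gg\log n$. So (1) covers all connectivity rates allowed in \cite{GS}. By (2), when $T=0$ and $s\le\beta$ is an integer, the optimal rate is attained by a Gaussian Markov random field of polylogarithmic degree.

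\begin{remark}
The results are about information. The interpolating surrogate uses $\beta$ and $A$, and we make no claim about the cost of computing $\hM$. As in \cite{GS}, the points lie exactly on $\M$.
\end{remark}

\section{Proofs of Main Results}\label{sec:proofs}
For $0<r\le1$ put
\[\Lambda(r)^2:=\int_r^2\ell^{2\nu-3}d\ell,\qquad\tau_n:=h^{1-s}\Lambda(h).\]
Then $\Lambda(r)\gtrsim\max\{1,r^{\nu-1}\}$, $\tau_n\gtrsim\sqrt n$, and $\rho_n\asymp h^\beta\tau_n$.

We often use the following elementary fact about norming sets; see \cite[Chapter 3]{W}. Given a finite-dimensional space of continuous functions on a compact set, there is $\eta>0$ such that the supremum of each $|f|$ is at most twice its supremum over any $\eta$-dense subset.

\subsection{Auxiliary Results}
Until Lemma \ref{lem:geometry}, $g$ and $\hat g$ are as in Subsection \ref{ssec:coupling}.

\begin{lemma}[Comparison of resolvents]\label{lem:res}
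Let $D$ be either $D_\ell$ or $\hat R_\ell^J-R_\ell^J$. For $1\le j\le k$,
\[\E\|D\xi\|_{j,q,\ell}^2\lesssim\ell^{-m}\|\hat g-g\|^2_{j-1,2q,\ell}.\]
\end{lemma}
\begin{proof}
We drop the subscript $\ell$. Writing the equation for $Rf$ in terms of $\widehat\vol$ gives $R-\hat R=\hat RV$, where
\[Vf=(\theta-1)(f-Rf)+\ell\,\hdv\bigl((\theta g^{-1}-\hat g^{-1})\,\ell\,dRf\bigr).\]
Hence
\[R^J-\hat R^J=\sum_{i=1}^J\hat R^iVR^{J-i},\]
and $D_\ell$ has the additional term $\hat R^J(\theta^{1/2}-1)$. Each of $\theta-1$, $\theta^{1/2}-1$ and $\theta g^{-1}-\hat g^{-1}$ is the product of $\hat g-g$ with a tensor bounded in $W^{k-1,\infty}$.

Consider first a term with $J-i\ge J_0$, and let $f=R^{J-i}\xi$. By \eqref{eq:R2}, the scaled derivatives of $f$ and $Rf$ up to order $k$ have pointwise variance $O(\ell^{-m})$. Thus $\E\|f\|^2_{k,2q,\ell}+\E\|Rf\|^2_{k,2q,\ell}\lesssim\ell^{-m}$. H\"older's inequality and \eqref{eq:R1} give the claimed bound for this term.

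Every remaining term has the form $\hat R^i(e_0B_0+\ell\,\hdv\,e_1B_1)$, where $i\ge2J_0$, the operators $B_0,B_1$ are bounded on $L^2$, and $|e_0|+|e_1|\lesssim e:=|\hat g-g|$. Let $\hat R^i(x,x')$ be the symmetric kernel with respect to $\widehat\vol$, and put
\[\mathsf k(x,x')=\sum_{l\le k,\ l'\le1}\ell^{l+l'}|\nabla_x^l\nabla_{x'}^{l'}\hat R^i(x,x')|.\]
Applied to $\xi$, the term has scaled derivatives at $x$ with variance at most $C\int\mathsf k(x,x')^2e(x')^2dx'$.

By \eqref{eq:R2}, $\ell^l\|\nabla_x^l\hat R^{J_0}(x,\cdot)\|_{L^2}\lesssim\ell^{-m/2}$ for $l\le k$. By \eqref{eq:R1}, the remaining factor $\hat R^{i-J_0}$ maps $L^2$ boundedly into the scaled $W^{k,2}$. Using symmetry as well, we obtain
\[\sup_x\int\mathsf k^2\,dx'+\sup_{x'}\int\mathsf k^2\,dx\lesssim\ell^{-m}.\]
Schur's test on $L^{q/2}$ and the equivalence of Gaussian moments now bound the contribution of the term by $C\ell^{-m}\|e\|_{L^q}^2$.
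\end{proof}

\begin{lemma}[Stability of forward maps]\label{lem:forward}
Let $\hat g$ be real and fix $T\ge0$. For some $\vartheta>0$,
\[\E\|e^{T\hat\Delta}\hat u-e^{T\Delta}u\|_{C^\vartheta}^2\lesssim\|\hat g-g\|_{L^{2q}}^2.\]
If $T>0$, then $e^{T\Delta}$ and $e^{T\hat\Delta}$ are bounded from $L^2$ to $W^{1,q}\subset C^\vartheta$.
\end{lemma}
\begin{proof}
Take $2\vartheta+m/q<\min\{1,\nu\}$. Morrey's inequality reads $\|v\|_{C^{2\vartheta}}\lesssim\ell^{-2\vartheta-m/q}\|v\|_{1,q,\ell}$. By \eqref{eq:iso} and Lemma \ref{lem:res}, the values of $\hat u-u$ and its difference quotients of order $2\vartheta$ have variance $O(\|\hat g-g\|^2_{L^{2q}})$. Kolmogorov's criterion gives the case $T=0$.

For $T>0$, let $U=R_1^J$ and write $e^{T\Delta}=U\varphi(U)$. Here $\varphi\in C_c^\infty(\R)$ equals $t^{-1}\exp(T-Tt^{-1/J})$ on $(0,1]$. Both $U$ and $\hat U$ map $L^2$ boundedly to $W^{1,q}$, which proves the last claim. Lemma \ref{lem:res} with $\ell=1$ implies $\|\hat U-U\|_{L^2\to W^{1,q}}\lesssim\|\hat g-g\|_{L^{2q}}$, because the operator norm of $D$ is at most $(\E\|D\xi\|^2)^{1/2}$.

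The groups $e^{itU}$ and $e^{it\hat U}$ are unitary for equivalent norms. Fourier inversion and Duhamel's formula thus give $\|\varphi(\hat U)-\varphi(U)\|_{L^2\to L^2}\lesssim\|\hat U-U\|_{L^2\to L^2}$. Therefore
\[\|e^{T\hat\Delta}-e^{T\Delta}\|_{L^2\to W^{1,q}}\lesssim\|\hat g-g\|_{L^{2q}}.\]
Combine this with the case $T=0$.
\end{proof}

Next we extend functions from a finite set into $\cH$, the Cameron--Martin space of $g$. Let $Z=\{z_1,\dots,z_n\}\subset N$ consist of distinct points, and put $r_j=2^{-j}h$. Let $j(i)$ be the least $j\ge0$ such that $z_i$ is at $g$-distance more than $2r_j$ from the rest of $Z$. Define
\[V_j=r_j^m\,\#\{i:j(i)\ge j\},\qquad\Theta=\sum_{j\ge0}2^{j(s-\alpha)}V_j^{1/2-1/q}\ \ge1.\]
If the points are independent with bounded density, then $\E V_j\lesssim r_j^m\cdot n\cdot nr_j^m=2^{-2jm}$. The inequalities of Minkowski and Jensen, together with \eqref{eq:exponents}, give
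\begin{equation}\label{eq:Theta}
(\E\Theta^2)^{1/2}\lesssim\sum_j2^{j(s-\alpha-m+2m/q)}\lesssim1.
\end{equation}

\begin{lemma}[Extension from the cloud]\label{lem:ext}
There is a linear map $\Ext:W^{k,q}\to\cH$ with $\Ext v=v$ on $Z$. It splits as $\Ext=\Ext_0+\Ext_1$, where
\[\|\Ext_0v\|_{L^2}\lesssim\|v\|_{L^2},\qquad\|\Ext_0v\|_\cH\lesssim h^{-s}\min\{\|v\|_{L^2},h\|v\|_{W^{1,2}}\},\]
and, for all $0<\ell\le1$,
\[h^s\|\Ext_1v\|_\cH+\|\Ext_1v\|_{L^2}\lesssim\Theta\min\{(h/\ell)^\alpha,(h/\ell)^k\}\,\|v\|_{k,q,\ell}.\]
\end{lemma}
\begin{proof}
Let $k'$ be the even number in $\{k,k+1\}$. Take a real even Schwartz function $\psi$ with Fourier transform supported in $[-1,1]$ and with $\psi(t)=1+O(t^{k'})$. Put $S_j=\psi(r_j\sqrt{-\Delta})$.

By finite propagation speed \cite{CGT,Sik}, the kernel of $S_j$ vanishes at distances greater than $r_j$. It is $O(r_j^{-m})$ by \eqref{eq:R2}, since $S_j=R_{r_j}^{J_0}BR_{r_j}^{J_0}$ with $B$ bounded on $L^2$. Thus $S_j$ is bounded on $L^q$. Also $S_j1=1$, and the spectral theorem gives $\|S_jf\|_\cH\lesssim r_j^{-s}\|f\|_{L^2}$.

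Put $v_j=(S_{j+1}-S_j)v$ and $\tilde S_j=S_{j+1}+S_j$. The multiplier $(\psi(t/2)-\psi(t))/t^{k'}$ is also even and Schwartz, with Fourier support in $[-1,1]$. Hence
\[\|v_j\|_{L^q}\lesssim\min\{\|v\|_{L^q},\,r_j^{k'}\|v\|_{W^{k',q}}\}.\]
Splitting $v$ into a mollification at scale $r_j$ and a remainder yields $\|v_j\|_{L^q}\lesssim\min\{1,r_j/\ell\}^k\|v\|_{k,q,\ell}$. Therefore
\begin{equation}\label{eq:besov}
[v]:=\sup_j2^{j\alpha}\|v_j\|_{L^q}\lesssim\min\{(h/\ell)^\alpha,(h/\ell)^k\}\|v\|_{k,q,\ell}.
\end{equation}
The kernel bound gives $|\tilde S_lv_l(x)|\lesssim r_l^{-m/q}\|v_l\|_{L^q(B(x,r_l))}$. Since $\alpha>m/q$, the telescoping series $v=S_0^2v+\sum_l\tilde S_lv_l$ converges uniformly.

Let $B_{i,j}$ be the closed ball of radius $r_j$ about $z_i$. Define
\[U_j=\bigcup_{i:\,j(i)>j}B_{i,j},\qquad c_i=\sum_{l\ge j(i)}\tilde S_lv_l(z_i),\qquad w_j=\sum_{i:\,j(i)=j}c_i1_{B_{i,j}},\]
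and set
\[\Ext_0v=S_0^2v,\qquad\Ext_1v=\sum_j\bigl(\tilde S_j(1_{U_j}v_j)+S_jw_j\bigr).\]
At $z_i$, the term $\tilde S_j(1_{U_j}v_j)$ equals $\tilde S_jv_j(z_i)$ if $j<j(i)$, and vanishes otherwise. The term $S_jw_j$ equals $c_i$ if $j=j(i)$, and vanishes otherwise. So $\Ext v=v$ on $Z$. The bounds on $\Ext_0$ follow from the spectral theorem, as $s>1$.

The balls that define $w_j$ are disjoint, so
\[\|w_j\|_{L^q}\lesssim\sum_{l\ge j}(r_j/r_l)^{m/q}\|v_l\|_{L^q}\lesssim2^{-j\alpha}[v].\]
Both $w_j$ and $1_{U_j}v_j$ are supported on sets of volume $O(V_j)$. By H\"older's inequality their $L^2$ norms are $O(V_j^{1/2-1/q}2^{-j\alpha}[v])$. Summing over $j$ gives $h^s\|\Ext_1v\|_\cH+\|\Ext_1v\|_{L^2}\lesssim\Theta[v]$, and \eqref{eq:besov} completes the proof.
\end{proof}

\begin{proposition}[Exact coupling on the cloud]\label{prop:coupling}
Let $\delta=\|\hat g-g\|_{k-1,2q,h}$. There is an $\cH$-valued variable $f$, linear in $W$, such that $u+f=\hat u$ on $Z$ and
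\[\E\|f\|_\cH^2\lesssim\Theta^2\delta^2\tau_n^2,\qquad\E\|f\|_{L^2}^2\lesssim\Theta^2\delta^2.\]
\end{proposition}
\begin{proof}
Take $f=\int\Ext D_\ell\,W(d\ell)$, which agrees with $\hat u-u$ on $Z$. Lemma \ref{lem:res} gives
\[\E\|D_\ell\xi\|^2_{1,q,\ell}\lesssim\delta^2\ell^{-m},\qquad\E\|D_\ell\xi\|^2_{k,q,\ell}\lesssim\delta^2\ell^{-m}\max\{1,\ell/h\}^{2k-2}.\]
By Lemma \ref{lem:ext},
\[\E\|\Ext D_\ell\xi\|_\cH^2\lesssim\Theta^2\delta^2h^{-2s}\ell^{-m}\cdot\begin{cases}(h/\ell)^2,&\ell\ge h,\\(h/\ell)^{2\alpha},&\ell<h,\end{cases}\]
and $\E\|\Ext D_\ell\xi\|_{L^2}^2\lesssim\Theta^2\delta^2\ell^{-m-2\alpha}$. Now use \eqref{eq:iso}, $\mathfrak m(d\ell)\lesssim\ell^{2s-1}d\ell$ and $\alpha<\nu$. The first integral is at most
\[C\Theta^2\delta^2h^{-2s}\bigl(h^2\Lambda(h)^2+h^{2\nu}\bigr)\lesssim\Theta^2\delta^2\tau_n^2,\]
and the second is $O(\Theta^2\delta^2)$.
\end{proof}

The last auxiliary result puts $\M$ and $\hM$ in this framework. It uses the fact that a normal displacement changes the metric by the size of the displacement rather than by the size of its gradient. This is familiar from surface finite elements \cite{De} and metric learning \cite{AC,ABL}.

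\begin{lemma}[Interpolating manifolds]\label{lem:geometry}
Suppose $k\le\beta-1$. For each $\M\in\MM$ there are a manifold $N$ from a fixed finite family and a parametrization $F:N\to\M$ whose metric $g$ is as in Lemma \ref{lem:regular}(1), with the following property. Outside an event of probability $Ce^{-cn}$, every $\hM\in\MM$ containing $\M_n$ has a parametrization over $N$ that agrees with $F$ on $Z=F^{-1}(\M_n)$ and whose metric $\hat g$ is regular. Moreover
\[\|\hat g-g\|_{k-1,2q,h}\le\delta_*,\]
where $\delta_*$ depends only on $Z$ and $\E\delta_*^2\lesssim h^{2\beta}$.
\end{lemma}
\begin{proof}
\emph{Step 1: a common reference manifold.} By compactness, there are finitely many smooth manifolds $N\subset\R^d$, with tubular projections $\Pi$, such that the following holds. Each $\M\in\MM$, together with all members of $\MM$ sufficiently close to it, is a section of one of the tubes, uniformly transversal to the fibers. The parametrizations $F=(\Pi|_\M)^{-1}$ are bounded in $C^\beta$.

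A closed connected $m$-manifold cannot properly contain another. So, again by compactness, $\hM$ is as $C^1$-close to $\M$ as we wish once it contains an $h_0$-dense subset of $\M$, for a small fixed $h_0$. The cloud is $h_0$-dense except with probability $Ce^{-cn}$. On this event $w:=\hat F-F$ is bounded in $C^\beta$, small in $C^1$, and zero on $Z$.

\emph{Step 2: the size of $w$.} Fix small $\eta,r_*>0$. Let $\varrho(x)$ be the least $r\in\{h,2h,4h,\dots\}$, $r\le r_*$, for which $Z\cap B(x,r)$ is $\eta r$-dense in $B(x,r)$. Put $\varrho(x)=1$ if there is none. For such $r$, the probability that $\varrho(x)>r$ is at most $Ce^{-cnr^m}$. Hence $\E\varrho(x)^b\lesssim h^b$ for each fixed $b>0$.

The Taylor polynomial of $w$ at $x$ is $O(\varrho(x)^\beta)$ on $Z\cap B(x,\varrho(x))$. By the norming property, the same holds on the whole ball. Thus
\begin{equation}\label{eq:zeros}
|\nabla^jw|\lesssim\varrho^{\beta-j},\qquad0\le j\le k.
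\end{equation}

\emph{Step 3: normal parametrization.} Let $P(x)$ be the orthogonal projection onto $T_{F(x)}\M$, and consider
\[\Phi(x,v):=P(x)v+\bigl[F(x)+v-\hat F(\Pi(F(x)+v))\bigr].\]
We have $\Phi(x,0)=-w(x)$. Up to a small error, $\partial_v\Phi(x,0)$ is the sum of $P(x)$ and the projection along $T_{F(x)}\M$ onto the fiber of $\Pi$. It is therefore uniformly invertible. The implicit function theorem gives a small solution $\tilde w$ of $\Phi(x,\tilde w(x))=0$, bounded in $W^{k,\infty}$. It satisfies
\[\tilde w(x)=\Bigl(\int_0^1\partial_v\Phi(x,t\tilde w(x))\,dt\Bigr)^{-1}w(x),\]
and the matrix here is bounded in $W^{k,\infty}$ because $k+1\le\beta$. So $\tilde w$ vanishes on $Z$, is small in $W^{1,\infty}$, and obeys \eqref{eq:zeros}.

The two summands of $\Phi$ lie in transversal subspaces, so both vanish. This means that $\tilde w$ is normal to $\M$ and that $F+\tilde w=\hat F\circ\Psi$, where $\Psi=\Pi\circ(F+\tilde w)$ is $W^{1,\infty}$-close to the identity. We use $F+\tilde w$ to parametrize $\hM$. Its metric $\hat g$ is regular by Lemma \ref{lem:regular}(2). Differentiating $\partial_iF\cdot\tilde w=0$ gives
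\[\hat g_{ij}-g_{ij}=-2\,\partial_i\partial_jF\cdot\tilde w+\partial_i\tilde w\cdot\partial_j\tilde w.\]
Since $\beta\ge2$, it follows that $|\nabla^j(\hat g-g)|\lesssim\varrho^{\beta-j}$ for $j\le k-1$. As $\varrho\ge h$, we may take $\delta_*=C\|\varrho^\beta\|_{L^{2q}}$.
\end{proof}

\subsection{Proof of Main Results}
\subsubsection{Proof of Theorem \ref{thm:upper}}
If $\beta\le s-1$, then $\rho_n\gtrsim1$ and there is nothing to prove. Otherwise $k\le\beta-1$. Indeed, for $m\ge3$ we have $k\le\max\{1,s-2\}$. For $m=2$, $\beta-1$ is a positive integer larger than $s-m$.

Fix a cloud outside the exceptional event of Lemma \ref{lem:geometry}, and work on $N$. Let $f$ be given by Proposition \ref{prop:coupling}. We compare three joint laws of the values on $Z$ and the data:
\begin{itemize}
\item $\mathbb P$, in which the field is $u$ and the output is $e^{T\Delta}u$;
\item $\tilde{\mathbb P}$, in which the field is $u+f$ and the output is $e^{T\Delta}(u+f)$;
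\item $\hat{\mathbb P}$, in which the field is $\hat u$ and the output is $e^{T\hat\Delta}\hat u$.
\end{itemize}
The first two arise by applying the same Markov kernel to the laws of $u$ and $u+f$. By Lemma \ref{lem:gauss}, $\tv(\mathbb P,\tilde{\mathbb P})\lesssim\Theta\delta_*\tau_n$.

In the last two the values on $Z$ coincide. If $T=0$, then $\tilde{\mathbb P}=\hat{\mathbb P}$ for any observation model. If $T>0$, then \eqref{eq:data} and Lemma \ref{lem:forward} give
\[\tv(\tilde{\mathbb P},\hat{\mathbb P})\le\frac{\sqrt p}\sigma\,\E\bigl(\|e^{T\Delta}f\|_\infty+\|e^{T\Delta}u-e^{T\hat\Delta}\hat u\|_\infty\bigr)\lesssim\frac{\sqrt p}\sigma\,\Theta\delta_*.\]

The measures $\bmu_\M$ and $\bmu_{\hM}$ are the conditional laws given $y$ under $\mathbb P$ and $\hat{\mathbb P}$. Hence the $\mathbb P$-average of $\tv(\bmu_\M,\bmu_{\hM})$ is at most $2\tv(\mathbb P,\hat{\mathbb P})$. Finally, average over the cloud. We have $\E[\Theta\delta_*]\lesssim h^\beta$ by \eqref{eq:Theta} and Lemma \ref{lem:geometry}, and the exceptional event contributes $Ce^{-cn}\lesssim\rho_n$. \qed

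\subsubsection{Proof of Theorem \ref{thm:main}}
The upper bound follows from Theorem \ref{thm:upper}, since $h^\beta\sqrt p\lesssim\rho_n$. For the lower bound put
\[b:=\min\{h^\beta,1/\tau_n\},\qquad\bar\rho:=b\tau_n\asymp\min\{1,\rho_n\}.\]
Note that $\bar\rho\le1$, $b\le h^2$, and $b\lesssim h^{\max\{2,s-1\}}\le h^k$.

\medskip\noindent{\bf A family of manifolds.}
Let $N\subset\R^{m+1}\subset\R^d$ be a smooth closed connected hypersurface that contains the piece of cylinder
\[\{(\cos x_1,\sin x_1,x_2,\dots,x_m):|x|<2\}.\]
Its metric $g$ is Euclidean in the coordinates $x$. For $w$ supported in $\{|x|<1\}$, let $\M_w$ be obtained by multiplying the first two ambient coordinates by $1+w(x)$. Its metric, viewed on $N$, is
\begin{equation}\label{eq:gw}
g_w=g+(2w+w^2)\,dx_1^2+dw\otimes dw.
\end{equation}
Let $\phi_0\in C_c^\infty(B(0,1/2))$ be radial with integral one, and let $\phi=\partial_2\phi_0$. For centers $a\in h\mathbb Z^m$ with $|a|<1/2$, and signs $\omega_a=\pm1$, put
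\[w_a(x)=b\,\phi\bigl((x-a)/h\bigr),\qquad w_\omega=\sum_a\omega_aw_a.\]
The functions $w_\omega$ are bounded in $C^\beta$. For complex $|\zeta|\le1$ we have $\|g_{\zeta w_\omega}-g\|_{k,\infty,h}\lesssim|\zeta|b\lesssim|\zeta|h^k$. So there is $\zeta_0>0$ such that, for $|\zeta|\le\zeta_0$, the tensor $g_{\zeta w_\omega}$ is regular by Lemma \ref{lem:regular}(3), and $\M_{\zeta w_\omega}\in\MM$ if $\zeta$ is real.

We use the manifolds $\M^\omega:=\M_{\epsilon w_\omega}$, with $0<\epsilon\le\zeta_0/2$ to be fixed. Draw the signs independently and uniformly, and then draw the cloud from $\M^\omega$. Let $Z\subset N$ be the corresponding parameter points. Call $a$ \emph{empty} if $B(a,h/2)\cap Z=\emptyset$.

Since $\phi$ is odd in $x_2$, the volume of $\M^\omega$ does not depend on $\omega$. The density of $Z$ given $\omega$ therefore involves only the signs of the nonempty centers. Given $Z$ and those signs, the cloud is determined and the remaining signs are independent and uniform. Let $\omega'$ be obtained by resampling the remaining signs. Then $(\omega,Z)$ and $(\omega',Z)$ have the same law and produce the same cloud.

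\medskip\noindent{\bf Linearization.}
Let $K_0$ be the covariance matrix of $u|_Z$. Let $K_\omega(\zeta)$ be the matrix $\E[\hat u(z_i)\hat u(z_j)]$ for $\hat g=g_{\zeta w_\omega}$, with $Z$ held fixed. By Lemma \ref{lem:regular}(3) and \eqref{eq:R2},
\[\Xi_\omega(\zeta):=K_0^{-1/2}\bigl(K_\omega(\zeta)-K_0\bigr)K_0^{-1/2}\]
is holomorphic for $|\zeta|<\zeta_0$. The entries of $K_0^{-1/2}u|_Z$ are coordinates of $u$ in an orthonormal basis of $\cH$. So Proposition \ref{prop:coupling} and Lemma \ref{lem:gauss} give $\|\Xi_\omega(\zeta)\|_\HS\lesssim\Theta^2\bar\rho$. Cauchy's estimates then yield
\begin{equation}\label{eq:cauchy}
\|\Xi_\omega(\epsilon)\|_\HS\lesssim\epsilon\,\Theta^2\bar\rho,\qquad\Bigl\|\Xi_\omega(\epsilon)-\epsilon\sum_a\omega_a\Gamma_a\Bigr\|_\HS\lesssim\epsilon^2\Theta^2\bar\rho.
\end{equation}
Here $\Gamma_a=K_0^{-1/2}\dot K_aK_0^{-1/2}$, and $\dot K_a$ is the derivative of the covariance at $w=0$ in the direction $w_a$.

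\medskip\noindent{\bf The effect of one bump.}
Let $H=Lh$, where $L\ge4$ is a large constant, and let $\eta>0$ be small. Call $a$ \emph{good} if
\begin{itemize}
\item $a$ is empty;
\item the points of $Z$ in the annulus $\{h\le|x-a|\le2h\}$ are $\eta h$-dense in it;
\item there are points $z_\pm\in Z\cap B(a\pm He_1,H/4)$.
\end{itemize}
We claim that $L$ and $\eta$ can be fixed so that, for large $n$,
\begin{equation}\label{eq:bump}
\|\Gamma_a\|_\HS\gtrsim b\,h^{1-\nu}\Lambda(h)=\bar\rho/\sqrt n\qquad\text{for every good }a.
\end{equation}
We prove this by testing $\dot K_a$ against two signed measures $\lambda,\lambda'$ on $Z$. Until $L$ is fixed, constants do not depend on it.

\emph{Choice of the measures.} Put
\[\mathbf e=\frac{z_+-z_-}{|z_+-z_-|},\qquad\lambda'=\frac{\delta_{z_+}-\delta_{z_-}}{|z_+-z_-|},\qquad\mathsf J=\operatorname{diag}(-1,1,\dots,1).\]
Let $G_0$ be the fundamental solution of $-\Delta$ in $\R^m$. By the mean value property, for $|z|\ge1$,
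\[\chi(z):=\int\phi(x)\nabla G_0(x-z)\,dx=-\partial_2\nabla G_0(z).\]
The components of $\chi$ are linearly independent modulo polynomials on $\{1\le|z|\le2\}$. Indeed, if $\mathbf v\cdot\chi$ is a polynomial there, analyticity and decay force $\partial_2(\mathbf v\cdot\nabla G_0)=0$ on $\R^m\setminus\{0\}$. Since $\mathbf v\cdot\nabla G_0$ also decays, it vanishes, and $\mathbf v=0$.

Fix an integer $D_0>2s+4$. For small $\eta$, the norming property and the Hahn--Banach theorem give a measure $\lambda$ on the points of $Z$ in the annulus, with total variation $O(1)$, that annihilates polynomials of degree less than $D_0$ and satisfies
\begin{equation}\label{eq:lambda}
\int\chi\bigl((z-a)/h\bigr)\,\lambda(dz)=\mathsf J\mathbf e.
\end{equation}

\emph{Heat kernel bounds.} Write $P_t=e^{t\Delta}$, with kernel $p_t$, and $\kappa(t)=t^{s-1}e^{-t}/\Gamma(s)$. The covariance kernel of $u$ is $K=\int_0^\infty\kappa(t)p_t\,dt$. On the smooth closed manifold $N$ we have the standard bounds
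\[|\nabla_x^i\nabla_z^jp_t(x,z)|\lesssim t^{-(m+i+j)/2}e^{-c\,d(x,z)^2/t},\]
valid for all $t>0$ if $i+j\ge1$, and for $t\le1$ otherwise. With Taylor's formula they give, on $B(a,h/2)$,
\begin{equation}\label{eq:heat}
\begin{aligned}
|\nabla^iP_r\lambda|&\lesssim h^{-m-i}\min\{1,h^2/r\}^{D_0/2},&&i=0,1,\\
|\nabla^iP_t\lambda'|&\lesssim t^{-(m+1+i)/2}e^{-cH^2/t},&&i=1,2.
\end{aligned}
\end{equation}
In the same way,
\begin{equation}\label{eq:variances}
\begin{aligned}
K(\lambda,\lambda)&\lesssim\int t^{\nu-1}\min\{1,h^2/t\}^{D_0/2}\,dt\lesssim h^{2\nu},\\
K(\lambda',\lambda')&\lesssim\int t^{\nu-1}e^{-t/2}\min\{H^{-2},t^{-1}\}\,dt\lesssim\Lambda(H)^2.
\end{aligned}
\end{equation}
We also use that $\int_0^\infty t^{\nu-2}e^{-ct-c'H^2/t}dt\asymp\Lambda(H)^2$ for fixed $c,c'>0$.

\emph{First variation.} By \eqref{eq:gw}, the first variations of $\sqrt{\det g_w}$ and $\sqrt{\det g_w}\,g_w^{-1}$ are $w$ and $w\mathsf J$. The measures $\lambda,\lambda'$ are supported away from $w_a$, so Duhamel's formula gives
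\[-\dot K_a(\lambda,\lambda')=\int_0^\infty\!\!\int_0^\infty\kappa(r+t)\int w_a\bigl[\mathsf J\nabla P_r\lambda\cdot\nabla P_t\lambda'+P_r\lambda\,\Delta P_t\lambda'\bigr]\,dx\,dr\,dt.\]
We drop the second term in the bracket, replace $\kappa(r+t)$ by $\kappa(t)$, and replace $\nabla P_t\lambda'(x)$ by its value at $a$. To bound the errors, use \eqref{eq:heat}, $\int|w_a|\lesssim bh^m$, and
\[\kappa(r+t)\lesssim t^{s-1}(1+r/t)^se^{-t},\qquad|\kappa(r+t)-\kappa(t)|\lesssim rt^{s-2}(1+r/t)^se^{-t/2}.\]
After integration in $x$ and $r$, the three errors total at most
\[Cbh\int_0^\infty\frac h{\sqrt t}\Bigl(1+\frac{h^2}t\Bigr)^{s+1}t^{\nu-2}e^{-t/2-cH^2/t}\,dt\lesssim\frac{bh\,\Lambda(H)^2}L.\]
What remains is
\[\Bigl(\int w_a\,\mathsf J\nabla G\lambda\,dx\Bigr)\cdot\nabla K\lambda'(a),\qquad G\lambda:=\int_0^\infty P_r\lambda\,dr.\]
On the flat region, the Green function of $N$ differs from $G_0$ by a smooth function. By \eqref{eq:lambda}, the first factor is thus $bh\,\mathbf e+O(bh^m)$. The second factor is $O(\Lambda(H)^2)$ by \eqref{eq:heat}.

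\emph{Nondegeneracy.} We check that $\mathbf e\cdot\nabla K\lambda'(a)\gtrsim\Lambda(H)^2$ for large $n$. Suppose $\nu>1$. Then $\Lambda(H)\asymp1$ and $\nabla_x\nabla_zK$ is continuous. On the diagonal it is the covariance of $\nabla u$, which is positive definite because $\cH$ contains all smooth functions. This gives the bound.

Suppose $\nu\le1$. Then $\Lambda(H)\to\infty$. On the flat region, $K$ differs by a smooth function from the kernel obtained by replacing $p_t$ with the Euclidean heat kernel $p_t^0$. The smooth part contributes $O(1)$. Since $\pm\mathbf e\cdot(z_\pm-a)\ge H/2$,
\[\pm\,\mathbf e\cdot\nabla_xp_t^0(a,z_\pm)=\frac{\pm\mathbf e\cdot(z_\pm-a)}{2t}\,p_t^0(a,z_\pm)\gtrsim Ht^{-1-m/2}e^{-H^2/t}.\]
Dividing by $|z_+-z_-|$ and integrating against $\kappa$ gives the bound.

Now fix $L$ large. For large $n$ we obtain $|\dot K_a(\lambda,\lambda')|\gtrsim bh\Lambda(H)^2$. By \eqref{eq:variances},
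\[\|\Gamma_a\|_\HS\ge\frac{|\dot K_a(\lambda,\lambda')|}{\sqrt{K(\lambda,\lambda)K(\lambda',\lambda')}}\gtrsim bh^{1-\nu}\Lambda(H).\]
Since $\Lambda(H)\asymp\Lambda(h)$ for fixed $L$, this proves \eqref{eq:bump}.

\medskip\noindent{\bf Separation of priors.}
A center is good whenever one set is free of points and each of a bounded number of other disjoint sets contains a point, all these sets having probability of order $1/n$. So each center is good with probability at least some $c_0>0$, uniformly in $\omega$ and $\epsilon$. With probability at least $c_0/2$, a fraction $c_0/2$ of the centers is therefore good. By \eqref{eq:Theta} and \eqref{eq:bump}, there is an event of probability at least $c_0/4$, determined by $Z$, on which
\[\Theta\le C,\qquad\sum_{a\text{ empty}}\|\Gamma_a\|_\HS^2\gtrsim\bar\rho^2.\]
Let $Y=\|\sum_a(\omega_a-\omega_a')\Gamma_a\|_\HS^2$. Given $Z$, we have $\E Y=2\sum_{a\text{ empty}}\|\Gamma_a\|_\HS^2$ and $\E Y^2\le3(\E Y)^2$. By the Paley--Zygmund inequality, $Y\ge\E Y/2$ with conditional probability at least $1/12$.

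Now fix $\epsilon$ small. By \eqref{eq:cauchy}, with probability at least $c_0/48$ we have
\[\|\Xi_\omega(\epsilon)-\Xi_{\omega'}(\epsilon)\|_\HS\gtrsim\bar\rho\qquad\text{and}\qquad K_\omega(\epsilon)\le2K_0.\]
The lower bound in \eqref{eq:DMR} gives
\begin{equation}\label{eq:priors}
\E\,\tv(\bpi_{\M^\omega},\bpi_{\M^{\omega'}})\gtrsim\bar\rho.
\end{equation}

\medskip\noindent{\bf The data do not help.}
Let $\mathbb Q_\omega$ be the law of $y$ given $Z$ under $\M^\omega$, and $\mathbb Q_0$ its law under $(N,g)$. We show that $\tv(\mathbb Q_\omega,\mathbb Q_0)=o(\bar\rho)$, uniformly in $\omega$, $Z$ and $p\le n$.

Take $\hat g=g_{\epsilon w_\omega}$ and $v=e^{T\hat\Delta}\hat u-e^{T\Delta}u$. By Lemma \ref{lem:forward}, $\E\|v\|^2_{C^\vartheta}\lesssim b^2$. Given $\iota>0$, there is a bounded operator $\Pi_\iota$ on $C(N)$, with range spanned by finitely many eigenfunctions of $\Delta$, such that $\|v-\Pi_\iota v\|_\infty\le\iota\|v\|_{C^\vartheta}$. For example, truncate the eigenfunction expansion of $P_t$ for a small $t$.

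Put $f=e^{-T\Delta}\Pi_\iota v$, so that $\E\|f\|_\cH^2\le C_\iota b^2$. The outputs $e^{T\Delta}(u+f)$ and $e^{T\hat\Delta}\hat u$ differ by $v-\Pi_\iota v$. Lemma \ref{lem:gauss} and \eqref{eq:data} give
\[\tv(\mathbb Q_\omega,\mathbb Q_0)\le C_\iota'b+C\iota\sqrt n\,b.\]
Since $\sqrt n\,b\lesssim\bar\rho$ and $\iota$ is arbitrary, this is $o(\bar\rho)$.

\medskip\noindent{\bf Conclusion.}
Let $\bmu_n$ be any surrogate. Given the cloud, let $\mathcal L_\omega$ be the $\mathbb Q_\omega$-average of $\tv(\bmu_n,\bmu_{\M^\omega})$. The $\mathbb Q_\omega$-average of the oracle posterior is the prior $\bpi_{\M^\omega}$. So the $\mathbb Q_\omega$-average of $\bmu_n$ is within $\mathcal L_\omega$ of that prior. The same holds for $\omega'$, with the same cloud. Therefore
\[\mathcal L_\omega+\mathcal L_{\omega'}\ge\tv(\bpi_{\M^\omega},\bpi_{\M^{\omega'}})-\tv(\mathbb Q_\omega,\mathbb Q_{\omega'}).\]
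Taking expectations and using \eqref{eq:priors} gives $2\mathcal R(\bmu_n)\ge c\bar\rho-o(\bar\rho)$. \qed

\subsubsection{Proof of Theorem \ref{thm:graph}}
\begin{proof}[Singularity of graph Laplacian posteriors]
The matrix $e^{-T\Delta_n}$ is a contraction, so the precision matrix of $\bmu_n$ has norm at most
\[Cn^{-1}(1+\|\Delta_n\|)^s+\sigma^{-2}=o(h^{-2\nu}).\]
Every unit vector in $\R^n$ thus has variance $\gg h^{2\nu}$ under $\bmu_n$.

Let $(\lambda_i,\psi_i)$ be the eigenpairs of $-\Delta$ on $\M$. The bound \eqref{eq:R2} holds on $\M$ with $k=1$, and gives $\sum_{\lambda_i\le\ell^{-2}}\psi_i(x)^2\lesssim\ell^{-m}$. Take $\ell=Ch$, with $C$ so large that this sum has at most $n/2$ terms. By dyadic summation, the remaining modes contribute $O(h^{2\nu})$ to the variance of each $u(\x_j)$. They therefore contribute $O(nh^{2\nu})$ to the trace of the covariance of $\bpi_\M$.

The vectors orthogonal to the restrictions of the low modes form a space of dimension at least $n/2$. Some unit vector in it has prior variance $O(h^{2\nu})$, and conditioning only reduces this variance. In that direction $\bmu_n$ and $\bmu_\M$ are Gaussians whose variance ratio tends to infinity. Their distance tends to one, whatever their means.
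\end{proof}

\begin{proof}[Sparsity of the optimal prior]
We adapt the argument for the decay of Lagrange functions in \cite{HNW}; see also \cite{SSO}. With probability at least $1-n^{-b}$, the points are $n^{-C}$-separated and $\bar h$-dense in $\M$, where $\bar h=C(\log n/n)^{1/m}$. By Step 1 of Lemma \ref{lem:geometry}, they are then $C\bar h$-dense in $\hM$.

Since $s\le\beta$ is an integer, the Cameron--Martin space $\cH$ of $\hM$ is $W^{s,2}$, with an equivalent norm and a local inner product. Let $\chi_i$ be the element of least $\cH$ norm with $\chi_i(\x_j)=\delta_{ij}$. It is orthogonal to all functions that vanish on the cloud, and the precision matrix of $\bpi_{\hM}$ is $\mathsf P_{ij}=\langle\chi_i,\chi_j\rangle_\cH$.

Let $B$ be a ball in $\hM$ whose radius is a large multiple of $\bar h$, and let $f$ vanish on the points of the cloud in $B$. The Bramble--Hilbert lemma and the norming property give
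\begin{equation}\label{eq:BH}
\|\nabla^jf\|_{L^2(B)}\lesssim\bar h^{s-j}\|f\|_{W^{s,2}(B)},\qquad j\le s.
\end{equation}
Let $E(r)$ be the squared $W^{s,2}$ norm of $\chi_i$ on $\{|x-\x_i|>r\}$, and let $\bar r$ be a still larger multiple of $\bar h$. Take a smooth cutoff $\varphi$ that rises from $0$ at $|x-\x_i|=r+\bar r$ to $1$ at $|x-\x_i|=r+2\bar r$. Then $\varphi\chi_i$ vanishes on the cloud. By orthogonality, locality and \eqref{eq:BH},
\[E(r+3\bar r)\lesssim\|\varphi\chi_i\|_\cH^2=-\langle(1-\varphi)\chi_i,\varphi\chi_i\rangle_\cH\lesssim E(r)-E(r+3\bar r).\]
Iterating gives $E(r)\lesssim e^{-cr/\bar h}\|\chi_i\|_\cH^2$.

Let $f_j$ be a smooth bump at the scale of the separation, equal to one at $\x_j$ and zero on the rest of the cloud. Then $\|\chi_j\|_\cH\le\|f_j\|_\cH\le n^C$ and $\mathsf P_{ij}=\langle\chi_i,f_j\rangle_\cH$. Hence
\[|\mathsf P_{ij}|\le n^Ce^{-c|\x_i-\x_j|/\bar h}.\]
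The covariance $\mathsf P^{-1}$ has norm $O(n)$. For large $C_b$, the deleted part $\mathsf P'$ therefore satisfies $\|\mathsf P^{-1/2}\mathsf P'\mathsf P^{-1/2}\|_\HS\le n^{-b-1}$. So $\mathsf P-\mathsf P'$ is positive definite, and \eqref{eq:DMR} completes the proof.
\end{proof}

\end{document}
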